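\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Tf}{{\mathbb T}_{\rm f}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvd}{\xrightarrow{\ (d)\ }}

\title[Very fat GW trees with general offspring]{Very fat Galton-Watson
trees with a general offspring distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We condition a Galton-Watson tree with offspring variable $\xi$ to have
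exactly $a_n$ vertices at height $n$, and let $n\to\infty$. For geometric
$\xi$, Abraham, Bouaziz and Delmas found three kinds of local limits,
depending on the growth of $a_n$: the Kesten, Poisson and condensation
regimes. We study how far this picture extends. For a critical tree with
finite variance, the Kesten regime always holds, and the Poisson regime
holds if and only if $\sqrt\xi$ has all exponential moments. Suppose next
that the generating function has a finite radius of convergence and is
analytic at a fixed point where its derivative is at least one. Whatever
the mean, convergence then holds throughout the third regime if and only if
$\P(\xi\ge k)^{1/k}$ has a limit, and the limiting root has infinite
degree. For entire generating functions we give a sufficient condition,
which covers the Poisson law, and a counterexample. This disproves a
conjecture of Abraham and Delmas and establishes a corrected form of it.
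\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ be a Galton-Watson (GW) tree whose offspring distribution $p$
has finite mean $\mu$, is not a Dirac mass, and satisfies $p(0)+p(1)<1$.
The tree is called sub-critical, critical or super-critical when $\mu<1$,
$\mu=1$ or $\mu>1$. We write $Z_n$ for the size of generation $n$, $\xi$
for a random variable with law $p$, $f$ for its generating function and
$R$ for the radius of convergence of $f$. Kesten \cite{K} showed that a
critical tree conditioned on $\{Z_n>0\}$ converges locally to a tree
$\tau^0$ with a single infinite spine. Many other ways of making a critical
tree large give the same limit, see \cite{AD14}.

New limits appear for the tree $\tau_n$ obtained by conditioning $\tau$ on
$\{Z_n=a_n\}$, where $a_n\geq 1$. When $p$ is geometric, the law of $Z_n$
is explicit, and Abraham, Bouaziz and Delmas \cite{ABD} used it to identify
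three regimes. There is a scale $c_n$ such that, if $a_n/c_n\to\theta$,
then $\tau_n$ converges:
\begin{itemize}
\item to $\tau^0$ in the \textbf{Kesten regime} $\theta=0$;
\item to a locally finite tree $\tau^\theta$ in the \textbf{Poisson regime}
$0<\theta<\infty$;
\item to a tree $\tau^\infty$ whose root has infinite degree in the
\textbf{condensation regime} $\theta=\infty$.
\end{itemize}

Beyond the geometric case, the following is known. For super-critical $p$,
and for the sub-critical laws which reduce to that case, Abraham and Delmas
\cite{AD19} settled the first two regimes. They settled the third one when
$p$ has finite support. They conjectured that, whenever $R>1$, the trees
$\tau_n$ converge in the third regime, and that $\tau^\theta$ has the same
limit as $\theta\to\infty$. For $p$ with infinite support, their candidate
limit has a root of infinite degree if $f(R)=\infty$, and is locally finite
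if $f(R)<\infty$.

For critical $p$, only the Kesten regime has been studied. It is treated in
\cite{AD14} for geometric laws, and extended there through the local limit
theorems of Nagaev and Vakhtel, which require either $R>1$ \cite{NV03}, or
a finite variance and $a_n=O(n)$ \cite{NV06}. A Brownian counterpart of
\cite{ABD} is studied in \cite{ADH}.
\medskip

Our aim is to find the conditions on $p$ under which each regime exists.
Sequences $(a_n)$ are always assumed to satisfy $a_n\ge1$ and
$\P(Z_n=a_n)>0$, and may be indexed by any infinite set of integers. We
write $r_h(\bt)$ for the tree $\bt$ cut at height $h$, and $z_h(\bt)$ for
its number of vertices at height $h$. We begin with the critical case,
where $c_n=n^2$.

\begin{theo}\label{th:crit}
Let $p$ be critical with finite variance $2B$.
\begin{itemize}
\item[(i)] If $a_n=o(n^2)$, or more generally if $\log\P(Z_n=a_n)=o(n)$,
then $\tau_n\cvd\tau^0$.
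\item[(ii)] Assume that
\begin{equation}\tag{M}\label{M}
\E\big[\e^{\lambda\sqrt\xi}\,\big]<\infty\quad\text{for all }\lambda>0.
\end{equation}
Then there are positive continuous functions $(w_k,k\ge1)$ on $(0,\infty)$
with the following property. If $a_n/n^2\to\theta\in(0,\infty)$, then
$\tau_n\cvd\tau^\theta$, where $\tau^\theta$ is infinite and locally finite
and, for every finite tree $\bt$ of height $h\geq 1$,
\begin{equation}\label{eq:theta}
\P(r_h(\tau^\theta)=\bt)=\e^{-h\theta/B}\,
\frac{w_{z_h(\bt)}(\theta)}{w_1(\theta)}\,\P(r_h(\tau)=\bt).
\end{equation}
\item[(iii)] Conversely, the conclusion of {\rm(ii)} implies \eqref{M}.
\end{itemize}
\end{theo}

For instance, if $p(k)$ is of order $\exp(-k^\alpha)$, the conclusion of
(ii) holds exactly when $\alpha>1/2$.

For the third regime the mean is arbitrary, and we assume Cram\'er's
condition in the form:
\begin{equation}\tag{C}\label{C}
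\text{there is $\kappa\in[1,R)$ such that $f(\kappa)=\kappa$ and
$f'(\kappa)\ge1$.}
\end{equation}
If $\mu\ge1$, this means $R>1$, and $\kappa=1$. We set $c_n=n^2$ if $\mu=1$
and $c_n=f'(\kappa)^n$ otherwise. For $\mu\ne1$, $\tau^\theta$ denotes the
limit found in \cite{AD19}, see Section \ref{sec:offspring}. Let
$\fb\le\infty$ be the supremum of the support of $p$, and let $L$ be the
greatest common divisor of the differences between points of the support.
We define $\tau^\infty$ as follows.
\begin{itemize}
\item If $R<\infty$, let $\gamma_1=R$ and $f(\gamma_{h+1})=\gamma_h$. The
root has infinitely many children. Independently, each vertex at height
$h\ge1$ has $k$ children with probability $p(k)\gamma_{h+1}^k/\gamma_h$.
\item If $R=\infty$, every vertex has $\fb$ children.
\end{itemize}

\begin{theo}\label{th:high}
Assume \eqref{C}.
\begin{itemize}
\item[(i)] Let $R<\infty$. If
\begin{equation}\tag{T}\label{T}
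\lim_{k\to\infty}\P(\xi\ge k)^{1/k}\quad\text{exists},
\end{equation}
then $\tau_n\cvd\tau^\infty$ whenever $a_n/c_n\to\infty$, and
$\tau^\theta\cvd\tau^\infty$ as $\theta\to\infty$.

If \eqref{T} fails, then $\tau^\theta$ has no limit as $\theta\to\infty$,
and there is a sequence with $a_n/c_n\to\infty$ for which $\tau_n$ has no
limit.
\item[(ii)] Let $R=\infty$. Both convergences to $\tau^\infty$ hold if
$\fb<\infty$, or if $p(k+L)=o(p(k))$ as $k\to\infty$.
\item[(iii)] There are critical and super-critical laws with $R=\infty$,
and sequences with $a_n/c_n\to\infty$, such that $\tau_n\cvd\tau^0$.
\end{itemize}
\end{theo}

Thus the conjecture of \cite{AD19} is false in general, both for finite and
for infinite $R$, and for finite $R$ the missing hypothesis is exactly
\eqref{T}. When $f(R)<\infty$, the conjectured limit has to be changed even
for regular laws, since condensation does occur. The positive statements
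put no upper bound on $a_n$. Under \eqref{C}, they cover every law for
which $p(k+1)/p(k)$ converges, such as the Poisson and negative binomial
laws. The case $\fb<\infty$, $\mu\ne1$ of (ii) is due to \cite{AD19}.

Two questions are left open. For $R=\infty$ we only have a sufficient
condition, and we do not describe the third regime when \eqref{C} fails.

\begin{rem}
Several of our tools have earlier sources. Tilting a GW process into an
inhomogeneous one is used in \cite{NV03,AD19}. Fourier inversion of the
derivative of the generating function is the method of Dubuc and Seneta
\cite{DS}. Lemma \ref{lem:ratio} is a ratio theorem in the spirit of
Kingman and Orey \cite{KO}, proved with the decomposition that Foguel
\cite{F} used for the zero-two law. Lemma \ref{lem:fourier} adapts the
cross-ratio distortion estimates of one-dimensional dynamics, and Lemma
\ref{lem:root}(iii) is an instance of the Gibbs conditioning principle.
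\end{rem}

Section \ref{sec:not} fixes the notation, and Section \ref{sec:tilt}
contains the estimates on tilted trees. The three regimes are then treated
in turn: Theorem \ref{th:crit}(i) in Section \ref{sec:kesten}, the rest of
Theorem \ref{th:crit} in Section \ref{sec:poisson}, and Theorem
\ref{th:high} in Section \ref{sec:cond}.

\section{Notations}\label{sec:not}

Let $\N=\{0,1,\dots\}$ and $\N^*=\N\setminus\{0\}$. The letters $c,C$ stand
for positive constants which may change from line to line, and $x\asymp y$
means $cy\le x\le Cy$. The coefficient of $z^a$ in a power series $G$ is
written $[z^a]G(z)$.

\subsection{Discrete trees and local convergence}

As in \cite{ABD}, a rooted ordered tree $\bt$ is a subset of
$\cu=\bigcup_{h\ge0}(\N^*)^h$. A vertex $u$ has height $|u|$ and
$k_u(\bt)\in\N\cup\{\infty\}$ children, and $k_u(\bt)=-1$ if $u\notin\bt$.
Local convergence means convergence of $k_u$ for each $u\in\cu$. It makes
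the set of trees a compact metrizable space.

Let $\Tf^{(h)}$ be the set of finite trees of height $h$. For
$\bt\in\Tf^{(h)}$, the set $\{r_h=\bt\}$ is open and closed. If $T$ is a.s.
infinite and locally finite, then by Scheff\'e's lemma $T_n\cvd T$ as soon
as
\begin{equation}\label{eq:crit-cv}
\liminf_n\P(r_h(T_n)=\bt)\ge\P(r_h(T)=\bt)
\quad\text{for all }h\ge1,\ \bt\in\Tf^{(h)}.
\end{equation}

\subsection{GW trees}

Under $\P_k$ we consider a forest of $k$ independent GW trees, and
$\P=\P_1$. Let $f_n$ be the $n$-th iterate of $f$, let $q_n=f_n(0)$, and
let $\fc=\lim q_n$ be the extinction probability. For $h\leq n$,
$\bt\in\Tf^{(h)}$ and $k=z_h(\bt)$, the branching property gives
\begin{equation}\label{eq:ph}
\P(r_h(\tau_n)=\bt)=\frac{\P_k(Z_{n-h}=a_n)}{\P(Z_n=a_n)}\,
\P(r_h(\tau)=\bt).
\end{equation}

Let $d_0$ be the smallest point of the support of $p$. Under $\P_N$ we have
$Z_m\equiv Nd_0^m\pmod L$. We call $(N,a)$ \emph{$m$-compatible} if
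$a\equiv Nd_0^m\pmod L$. In particular, if $N\equiv d_0^h$ and
$a\equiv d_0^n$, then $(N,a)$ is $(n-h)$-compatible. In the critical case
$d_0=0$, so that $Z_m\in L\N$ for $m\ge1$.

\subsection{The offspring distribution}\label{sec:offspring}

When $1<R<\infty$, we put $\pi(k)=p(k)R^k$. By the Cauchy-Hadamard formula,
\begin{equation}\label{eq:CH}
\limsup_k\pi(k)^{1/k}=1\quad\text{and}\quad
\limsup_k\P(\xi\ge k)^{1/k}=1/R.
\end{equation}
We call an integer $k$ \emph{$\eps$-good} if $\pi(k)\ge\e^{-\eps k}$. For
each $\eps>0$ there are infinitely many of them.

\begin{lem}\label{lem:good}
Let $1<R<\infty$. Then \eqref{T} holds if and only if, for every $\eps>0$,
the interval $(x,(1+\eps)x]$ contains an $\eps$-good integer for all large
$x$.
\end{lem}

\begin{proof}
If the interval contains one, then
$\P(\xi>x)\ge(R\e^\eps)^{-(1+\eps)x}$. If it does not, then
$\P(\xi>x)\le C(R\e^\eps)^{-x}+R^{-(1+\eps)x+o(x)}$. Compare these bounds
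with \eqref{eq:CH}.
\end{proof}

Suppose that $\mu<1$ and \eqref{C} holds. The law $p^*(k)=\kappa^{k-1}p(k)$
has mean $f'(\kappa)>1$ and radius $R/\kappa>1$. Replacing $p$ by $p^*$
multiplies $\P(r_n(\tau)=\bt)$ by $\kappa^{z_n(\bt)-1}$, so it does not
change the law of $r_n(\tau_n)$. It also preserves $c_n$, the law of
$\tau^\infty$, and the hypotheses of Theorem \ref{th:high} (use Lemma
\ref{lem:good} for \eqref{T}). \emph{From now on we may and do assume that
$\mu\ge1$.}

We use the following result of \cite{AD19} only for the assertions about
$\tau^\theta$. Let $\mu>1$, $R>1$ and $\theta\in(0,\infty)$. Then there are
sequences with $a_n/\mu^n\to\theta$, and for each of them
$\tau_n\cvd\tau^\theta$, where $\tau^\theta$ is $\tau$ conditioned on
$\{\lim Z_n/\mu^n=\theta\}$.

\section{Tilted GW trees}\label{sec:tilt}

\subsection{Backward orbits}

When $R>1$, let $I=(1,f(R))$, where $f(R)=\lim_{x\uparrow R}f(x)$. The
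function $f(x)-x$ is increasing on $[1,R)$. Hence $R\in I$ if $R<\infty$,
and for $s\in I$ the relations
\[
s_0=s,\qquad f(s_j)=s_{j-1}\quad(j\geq 1)
\]
define a sequence which decreases to $1$, with $s_1<R$.

Condition \eqref{M} allows $R=1$, and we then have to truncate $p$. For
critical $p$ we therefore work in two settings at once.
\begin{itemize}
\item[(A)] We have $R>1$, $j_0=0$ and $g_j=f$. The sequence $(s_j)$ is as
above, with $s$ in a compact set $K\subset I$ on which constants may
depend.
\item[(B)] Condition \eqref{M} holds and $g_j(z)=\sum_{k\le j^2}p(k)z^k$.
The integer $j_0$ and the sequence $(s_j,j\ge j_0)$ are given by the next
lemma.
\end{itemize}

\begin{lem}\label{lem:orbit}
In setting {\rm(B)}, for $j_0$ large enough, there are numbers
$s_j\in(1,1+2/(Bj)]$, $j\ge j_0$, such that $g_j(s_j)=s_{j-1}$ for $j>j_0$.
In both settings, for $j>j_0$, the first three derivatives of $g_j$ at
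$s_j$ are bounded, $g_j'(s_j)\ge c$, and
\begin{equation}\label{eq:orbit}
s_j-1\le\frac Cj,\qquad s_{j-1}-s_j\sim\frac1{Bj^2},\qquad
g_j'(s_j)=1+\frac2j+O\Big(\frac{\log(j+1)}{j^2}\Big).
\end{equation}
\end{lem}

\begin{proof}
Consider (B) and let $0\le y\le2/(Bj)$. For $k\le j^2$ we have
$(1+y)^k\le\e^{2\sqrt k/B}$. So \eqref{M} gives $g_j'''(1+y)\le C$, and
\[
g_j(1+y)=1+y+By^2+O(y^3+\e^{-j}),\qquad g_j'(1+y)=1+2By+O(y^2+\e^{-j}).
\]
Let $J_j=[1+1/(2Bj),1+2/(Bj)]$. Evaluating $g_j$ at the endpoints shows
that $g_j(J_j)\supset J_{j-1}$ for large $j$. We can thus choose
$s_j\in J_j$ inductively.

In both settings, $y_j=s_j-1$ tends to $0$ (uniformly on $K$, by
monotonicity) and satisfies $y_{j-1}=y_j+By_j^2+O(y_j^3)$. Hence
$1/y_j-1/y_{j-1}=B+O(y_j)$. This gives first $y_j=O(1/j)$, and then
$1/y_j=Bj+O(\log(j+1))$. The estimates follow.
\end{proof}

In (B), we fix $j_0$ so large that the points of the support below $j_0^2$
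have greatest common divisor $L$. For $j_0\le\ell\le m$, let
$G_{\ell,m}=g_{\ell+1}\circ\cdots\circ g_m$, which is the identity if
$\ell=m$. Then $G_{\ell,m}(s_m)=s_\ell$. By \eqref{eq:orbit} and the chain
rule,
\begin{equation}\label{eq:Gamma}
\Gamma_{\ell,m}:=G_{\ell,m}'(s_m)\asymp\frac{(m+1)^2}{(\ell+1)^2},\qquad
G''_{\ell,m}(s_m)=\sum_{j=\ell+1}^m
\Gamma_{\ell,j-1}\,g_j''(s_j)\,\Gamma_{j,m}^2\le Cm^4.
\end{equation}
Moreover $\Gamma_{\ell,m}/m^2$ has a positive finite limit as $m\to\infty$.

\subsection{A Fourier estimate in the critical case}

\begin{lem}\label{lem:fourier}
In both settings, for $j_0\le\ell<m$ and $0<|t|\le\pi/L$,
\begin{equation}\label{eq:fourier}
|G_{\ell,m}'(s_m\e^{\ii t})|\le
\min\Big(\Gamma_{\ell,m},\frac C{\Gamma_{\ell,m}\,t^2}\Big).
\end{equation}
Consequently, for every polynomial $\Phi$ with non-negative coefficients,
$a\ge1$ and $j_0\le\ell\le m$,
\begin{equation}\label{eq:coef}
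a\,s_m^a\,[z^a]\Phi(G_{\ell,m}(z))\le C\,\Phi'(s_\ell).
\end{equation}
\end{lem}

\begin{proof}
Let $z_j=G_{j,m}(s_m\e^{\ii t})$ for $\ell\le j\le m$. Kolmogorov's
estimate gives $1-q_n\le C/(n+1)$, see \cite{AN}. Since $f$ is
$1$-Lipschitz on $[0,1]$, we have
$G_{j,m}(0)\ge q_{m-j}-\sum_{i>j}\P(\xi>i^2)$. Since $G_{j,m}$ has
non-negative coefficients, $|z_j-G_{j,m}(0)|\le s_j-G_{j,m}(0)$. Therefore
\begin{equation}\label{eq:square}
|s_j-z_j|\le2\big(s_j-G_{j,m}(0)\big)\le\frac C{j+1}+\frac C{m-j+1},
\quad\text{and so}\quad\sum_{j=\ell}^m|s_j-z_j|^2\le C.
\end{equation}

For $\ell<j\le m$, let $\Delta_j=\int_0^1g_j'(z_j+u(s_j-z_j))\,du$, so that
$s_{j-1}-z_{j-1}=\Delta_j(s_j-z_j)$. We claim that $|\Delta_j|\ge c$. As
$|\Delta_j-g_j'(s_j)|\le C|s_j-z_j|$, this is true when $|s_j-z_j|\le\eps$,
for some small fixed $\eps>0$. Otherwise $(x,y)=(s_j,z_j)$ lies in the
compact set defined by $1\le x\le C$, $|x-y|\ge\eps$, and
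\[
|y-p(0)|\le x-p(0)\qquad\text{or}\qquad
y\in\{x\e^{\ii u}:|u|\le\pi/L\}.
\]
The first alternative holds for $j<m$ and the second for $j=m$. Since
$p(0)>0$, on this set we have $|y|\le x$ and $(y/x)^L\ne1$. Fix a finite
subset $F$ of the support with greatest common divisor $L$, contained in
$[0,j_0^2]$ in setting (B). By compactness,
\[
{\rm Re}\,(s_{j-1}-z_{j-1})\ge
\sum_{k\in F}p(k)\big(s_j^k-{\rm Re}\,z_j^k\big)\ge c.
\]
As $|s_j-z_j|\le C$, the claim follows.

The third derivative of $g_j$ is bounded on the disc of radius $s_j$, so
the trapezoidal rule gives
$g_j'(s_j)+g_j'(z_j)-2\Delta_j=O(|s_j-z_j|^2)$. Both $g_j'(s_j)-\Delta_j$
and $g_j'(z_j)-\Delta_j$ are $O(|s_j-z_j|)$. Hence
$g_j'(s_j)g_j'(z_j)=\Delta_j^2+O(|s_j-z_j|^2)$, and by the claim
\[
g_j'(s_j)\,|g_j'(z_j)|\le|\Delta_j|^2\big(1+C|s_j-z_j|^2\big).
\]
We multiply these inequalities and use \eqref{eq:square}:
\[
\Gamma_{\ell,m}\,|G_{\ell,m}'(z_m)|\le
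C\,\frac{|s_\ell-z_\ell|^2}{|s_m-z_m|^2}\le\frac C{t^2}.
\]
This proves \eqref{eq:fourier}, the bound by $\Gamma_{\ell,m}$ being clear.

For $\ell<m$, the series $G_{\ell,m}$ is a function of $z^L$, so
\eqref{eq:fourier} gives
$\int_{-\pi}^\pi|G_{\ell,m}'(s_m\e^{\ii t})|\,dt\le C$. Cauchy's formula
for $(\Phi\circ G_{\ell,m})'$ then gives \eqref{eq:coef}. For $\ell=m$, the
left side of \eqref{eq:coef} is at most $s_m\Phi'(s_m)$.
\end{proof}

\subsection{A uniform local limit theorem}

In this subsection $\mu\ge1$ and $R>1$. For $s\in I$, let $\P_N^s$ be the
law of the forest with $N$ roots in which, independently, a vertex at
height $j$ has $k$ children with probability $p(k)s_{j+1}^k/s_j$. On events
which depend on the forest up to height $m$,
\begin{equation}\label{eq:density}
d\P_N^s=s^{-N}s_m^{Z_m}\,d\P_N.
\end{equation}
Let $\mu_m(s)$ and $v_m(s)$ be the mean and the variance of $Z_m$ under
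$\P^s=\P_1^s$. Differentiating $s=f_m(s_m)$, we get
\begin{equation}\label{eq:deriv}
\mu_m(s)=\frac{s_mf_m'(s_m)}s=\prod_{j=0}^{m-1}\mu_1(s_j),\qquad
\frac{d\log s_m}{d\log s}=\frac1{\mu_m(s)},\qquad
\frac{d\log\mu_m(s)}{d\log s}=\frac{v_m(s)}{\mu_m(s)^2}.
\end{equation}
The estimates below are uniform in $m\ge1$ and in $s$ in a compact set
$K\subset I$.

\begin{lem}\label{lem:moments}
We have $\mu_m(s)\asymp c_m$, $v_m(s)\asymp c_m^2$ and
$\E^s[Z_m^3]\le Cc_m^3$. For each $s$, the ratio $\mu_m(s)/c_m$ converges
as $m\to\infty$.
\end{lem}

\begin{proof}
If $\mu=1$, the assertions on $\mu_m(s)$ are those on $\Gamma_{0,m}$. If
$\mu>1$, convexity gives $s_j-1\le\mu^{-j}(s-1)$, and they follow from
$f'(s_j)=\mu+O(\mu^{-j})$. Let $s'=(1+\eps)s$, with $\eps>0$ small and
fixed. By \eqref{eq:deriv}, $\log(s_m'/s_m)\ge c/c_m$, so
$\E^s[\e^{cZ_m/c_m}]\le s'/s$. This bounds the moments from above.
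Conditioning on $Z_1$ gives $v_m(s)\ge v_1(s)\mu_m(s)^2/\mu_1(s)^2$.
\end{proof}

\begin{lem}\label{lem:phi}
Let $\varphi(t)=\E^s[\e^{\ii tZ_m}]=f_m(s_m\e^{\ii t})/s$. There is
$\eta>0$ such that, for $|t|\le\pi/L$,
\[
|\varphi'(t)|\le Cc_m(1+c_m|t|)^{-1-\eta}\quad\text{and}\quad
|\varphi(t)|\le\exp\big(-c\min(1,c_m^2t^2)\big).
\]
\end{lem}

\begin{proof}
For $\mu=1$, the first bound is \eqref{eq:fourier}. Let $\mu>1$. Under
$\P$, the variables $Z_\ell/\mu^\ell$, $\ell\ge1$, have bounded third
moments and variances bounded away from $0$. So there is $\delta>0$ such
that $|f_\ell(\e^{\ii t})|\le1-c(\mu^\ell t)^2$ when
$\mu^\ell|t|\le\delta$. Given $t\ne0$, let $\ell\ge1$ be the largest
integer with $\mu^\ell|t|\le\delta$, or $\ell=1$ if there is none. Then
$\mu^\ell|t|\asymp1$ and $|f_\ell(\e^{\ii t})|\le1-2\eps$ for a constant
$\eps>0$; in the second case this follows from the definition of $L$.

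As $|\varphi'|\le\mu_m(s)$, we may assume that $\mu^m|t|$, and hence
$m-\ell$, is so large that $s_{m-\ell}-1\le\eps$. Then
$|f_\ell(s_m\e^{\ii t})-f_\ell(\e^{\ii t})|\le f_\ell(s_m)-1\le\eps$.
Choose $\eta>0$ with $f'(\fc)<\mu^{-\eta}$. Since $f_j(1-\eps)\to\fc$, we
obtain
\[
|f_m'(s_m\e^{\ii t})|\le f_\ell'(s_m)\,f_{m-\ell}'(1-\eps)
\le C\mu^\ell\mu^{-\eta(m-\ell)}\le C\mu^m(\mu^m|t|)^{-1-\eta}.
\]

We turn to the second bound, for any $\mu\ge1$. By the first one, there is
$T$ such that $|\varphi'(t)|\le\mu_m(s)/2$ for $T/c_m\le|t|\le\pi/L$. By
the Cauchy-Schwarz inequality,
\[
|\varphi'(t)|\ge\mu_m(s)|\varphi(t)|-\sqrt{v_m(s)(1-|\varphi(t)|^2)}.
\]
Hence $|\varphi(t)|\le1-c$ in this range. Now let $0<|t|<T/c_m$, and
suppose that $2T/c_m\le\pi/L$. Every characteristic function satisfies
$1-|\varphi(jt)|^2\le j^2(1-|\varphi(t)|^2)$ for $j\in\N^*$. Taking
$j=\lceil T/(c_m|t|)\rceil$ gives $1-|\varphi(t)|^2\ge c\,c_m^2t^2$. For
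each of the finitely many remaining $m$, the bound follows from Taylor's
formula and compactness, because $|\varphi(t)|<1$ for $0<|t|\le\pi/L$.
\end{proof}

\begin{prop}\label{prop:llt}
For all $N,a\ge1$,
\begin{equation}\label{eq:upper}
a\,\P_N^s(Z_m=a)\le C\sqrt N.
\end{equation}
As $N\to\infty$, uniformly over $m$-compatible pairs $(N,a)$,
\begin{equation}\label{eq:llt}
\frac{a\,\P_N^s(Z_m=a)}{N\mu_m(s)}=\frac L{\sqrt{2\pi Nv_m(s)}}
\left(\exp\Big(-\frac{(a-N\mu_m(s))^2}{2Nv_m(s)}\Big)+o(1)\right).
\end{equation}
In particular, if $N$ is large, $(N,a)$ is $m$-compatible and $a=N\mu_m(s)$
for some $s\in K$, then for all $N',a'\ge1$,
\begin{equation}\label{eq:compare}
\P_{N'}(Z_m=a')\le C\,\frac a{a'}\sqrt{\frac{N'}N}\;
s^{N'-N}s_m^{a-a'}\,\P_N(Z_m=a).
\end{equation}
\end{prop}

\begin{proof}
For a compatible pair, the left side of \eqref{eq:llt} equals
\[
\frac L{2\pi}\int_{-\pi/L}^{\pi/L}\e^{-\ii at}\varphi(t)^{N-1}\,
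\frac{\varphi'(t)}{\ii\mu_m(s)}\,dt.
\]
By Lemma \ref{lem:phi}, the range $|t|\ge1/c_m$ contributes
$O(\e^{-cN}/c_m)$. Elsewhere the integrand is bounded by
$\exp(-c(N-1)c_m^2t^2)$. This gives \eqref{eq:upper}. Now put
$t=u/\sqrt{Nv_m(s)}$. By Lemma \ref{lem:moments}, for each $u$ and
uniformly in $m$ and $s$,
\[
\e^{-\ii N\mu_m(s)t}\varphi(t)^{N-1}\,
\frac{\varphi'(t)}{\ii\mu_m(s)}\longrightarrow\e^{-u^2/2}.
\]
Dominated convergence gives \eqref{eq:llt}. If $a=N\mu_m(s)$, it yields
$a\,\P_N^s(Z_m=a)\ge c\sqrt N$. Together with \eqref{eq:upper} and
\eqref{eq:density}, this proves \eqref{eq:compare}.
\end{proof}

\section{The Kesten regime}\label{sec:kesten}

\subsection{The Kesten tree}

When $p(0)>0$, the Kesten tree $\tau^0$ is the infinite, locally finite
random tree such that, for $\bt\in\Tf^{(h)}$ and $k=z_h(\bt)$,
\begin{equation}\label{eq:kesten}
\P(r_h(\tau^0)=\bt)=k\,\fc^{k-1}f'(\fc)^{-h}\,\P(r_h(\tau)=\bt).
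\end{equation}
In the rest of this section $p$ is critical with finite variance, so that
$\fc=f'(\fc)=1$.

\subsection{Convergence under a finite variance}

Let $a\ge1$. Keeping only the forests in which a single tree reaches height
$m$, we get
\begin{equation}\label{eq:one}
\P_k(Z_m=a)\ge kq_m^{k-1}\,\P(Z_m=a).
\end{equation}
Averaging over $k$ gives $\P(Z_{m+1}=a)\ge f'(q_m)\P(Z_m=a)$. Since
$0<f'(q_m)\uparrow1$, we have, uniformly in $a\ge1$ and $1\le m\le n$,
\begin{equation}\label{eq:wait}
\P(Z_n=a)\ge\e^{-o(n)}\,\P(Z_m=a).
\end{equation}

Let $\Pi(N,b)=\P_N(Z_1=b)$ be the transition matrix of $Z$ on $\N$, and let
$I_j=L\N\cap[j^2,(j+1)^2)$. By Gnedenko's local limit theorem for lattice
variables with finite variance \cite{P}, there is $j_*$ such that, for
$j\ge j_*$,
\begin{equation}\label{eq:step}
\sharp I_j\ge j/L\quad\text{and}\quad\Pi(N,b)\ge c/j\quad
\text{if }j^2\le N<(j+1)^2,\ b\in I_j\cup I_{j+1}.
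\end{equation}

\begin{lem}\label{lem:lower}
If $a_n=o(n^2)$, then $\log\P(Z_n=a_n)=o(n)$.
\end{lem}

\begin{proof}
Choose $m_1\ge1$ and $j_1\ge j_*$ with $\P(Z_{m_1}\in I_{j_1})>0$. Let
$a\in I_j$ with $j>j_1$. We force the process to visit
$I_{j_1},\dots,I_{j-1},\{a\}$ at consecutive times and use \eqref{eq:step}.
This shows that $\P(Z_m=a)\ge\e^{-C\sqrt a}$ for some $1\le m\le C\sqrt a$.
After increasing $C$, the same is true for the finitely many other possible
values of $a_n$. We conclude with \eqref{eq:wait}.
\end{proof}

\begin{lem}\label{lem:ratio}
For each $\eps>0$ there are $c,C$ such that, for all $n$ and $a$,
\[
\P(Z_{n+1}=a)\le(1+\eps)\,\P(Z_n=a)+C\e^{-cn}.
\]
\end{lem}

\begin{proof}
If $j\ge j_*$, $j^2\le N<(j+1)^2$ and $b\in I_j$, then both $\Pi(N,b)$ and
$\Pi^2(N,b)$ are at least $c/j$, by \eqref{eq:step}. For the finitely many
other $N$, both are positive at $b=0$. So there are $\delta\in(0,1)$ and a
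non-negative matrix $Q\le\min(\Pi,\Pi^2)$ whose rows all sum to $\delta$.

Let $M=({\rm Id}+\Pi)/2$. Since $Q\le\Pi^2$ and $Q\Pi\le\Pi^2$, we can
write $\Pi^2=QM+S$, where $S\ge0$ has row sums $1-\delta$. As $M$ commutes
with $\Pi$, we have $\Pi^n=Q\Pi^{n-2}M+S\Pi^{n-2}$. By induction,
\[
\Pi^n=\sum_{j\ge0}T_{n,j}M^j,
\]
where $T_{n,j}\ge0$ has row sums $\P(V_n=j)$, and $V_n$ is binomial with
parameters $\lfloor n/2\rfloor$ and $\delta$.

Now $M^j=2^{-j}\sum_i\binom ji\Pi^i$ and
$M^j\Pi=2^{-j}\sum_i\binom j{i-1}\Pi^i$. We have
$\binom j{i-1}\le(1+\eps)\binom ji$ unless
$i>(j+1)(1+\eps)/(2+\eps)$. By Hoeffding's inequality, the latter indices
have total weight at most $C\e^{-cj}$. So the entries of
$M^j\Pi-(1+\eps)M^j$ are at most $C\e^{-cj}$, and those of
$\Pi^{n+1}-(1+\eps)\Pi^n$ are at most $C\,\E[\e^{-cV_n}]$. This is
exponentially small in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}{\rm(i)}]
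By Lemma \ref{lem:lower}, it is enough to treat the case
$\log\P(Z_n=a_n)=o(n)$. Applying Lemma \ref{lem:ratio} $h$ times gives
$\liminf\P(Z_{n-h}=a_n)/\P(Z_n=a_n)\ge1$. By \eqref{eq:one}, the ratio in
\eqref{eq:ph} has lower limit at least $k$. We conclude with
\eqref{eq:kesten} and \eqref{eq:crit-cv}.
\end{proof}

\begin{rem}
By \eqref{eq:wait}, the limit is $\tau^0$ whenever $\log p(a_n)=o(n)$. If
$p(k)\asymp k^{-4}$, this covers every $a_n=\e^{o(n)}$. Thus the condition
$a_n=o(n^2)$, quoted in the introduction of \cite{ABD} as necessary and
sufficient under a finite variance, is sufficient but not necessary in that
generality.
\end{rem}

\section{The Poisson regime}\label{sec:poisson}

In this section $p$ is critical. Except in the proof of Theorem
\ref{th:crit}(iii), we assume \eqref{M} and use setting (B).

\subsection{The limiting densities}

For $D\ge j_0$, let $E_D=E_{D,n}$ be the event that, for all $h<n$, every
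vertex at height $h$ has at most $(D+h+1)^2$ children. These events
increase with $D$ to an event of probability one, and
\[
\E_k[z^{Z_n};E_D]=G_{D,D+n}(z)^k.
\]

\begin{lem}\label{lem:trunc}
There are continuous functions $w_{D,k}\ge0$ on $(0,\infty)$, with
$w_{D,1}\not\equiv0$, such that
\begin{equation}\label{eq:wD}
L^{-1}n^2s_n^a\,\P_k(Z_n=a,E_D)\longrightarrow w_{D,k}(\theta)
\end{equation}
when $n\to\infty$, $a\in L\N$ and $a/n^2\to\theta>0$. Moreover
$w_{D,k}=\sum_{i=1}^k\binom ki\alpha_D^{k-i}w_{D,1}^{*i}$ almost
everywhere, for some numbers $\alpha_D$ which tend to $1$ as $D\to\infty$.
\end{lem}

\begin{proof}
Let $\tilde Z$ be the inhomogeneous GW process whose successive offspring
generating functions are $g_j(s_jz)/s_{j-1}$, $j>D$. Then
\begin{equation}\label{eq:tildeZ}
\P_k(Z_n=a,E_D)=s_D^k\,s_{D+n}^{-a}\,\P_k(\tilde Z_n=a).
\end{equation}
The offspring variances are bounded, and
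$\E[\tilde Z_n]=s_{D+n}\Gamma_{D,D+n}/s_D$ is equivalent to a positive
multiple of $n^2$. So the martingale $\tilde Z_n/\E[\tilde Z_n]$ is bounded
in $L^2$, and $\tilde Z_n/n^2$ converges a.s. and in $L^2$ to a variable
$Y$ with positive mean. For $a\in L\N$, Fourier inversion gives
\[
a\,\P_k(\tilde Z_n=a)=\frac L{2\pi}\int_{|u|\le\pi n^2/L}\e^{-\ii ua/n^2}\,
\E_k\Big[\frac{\tilde Z_n}{n^2}\,\e^{\ii u\tilde Z_n/n^2}\Big]\,du.
\]
The expectation converges to $\E_k[Y\e^{\ii uY}]$. By \eqref{eq:fourier} it
is bounded by $C_{D,k}\min(1,u^{-2})$. Hence the measure $y\,\P_k(Y\in dy)$
has a continuous density, which we write $y\rho_k(y)$ for $y>0$, and
$a\,\P_k(\tilde Z_n=a)\to L\theta\rho_k(\theta)$.

By \eqref{eq:orbit}, $(s_n/s_{D+n})^a\to\e^{D\theta/B}$. So
\eqref{eq:tildeZ} gives \eqref{eq:wD} with
$w_{D,k}(\theta)=s_D^k\e^{D\theta/B}\rho_k(\theta)$. Under $\P_k$, the
variable $Y$ is a sum of $k$ independent copies of $Y$ under $\P$. This
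gives the convolution formula with $\alpha_D=s_D\P(Y=0)$. Finally,
\[
s_D\ge\alpha_D\ge\lim_nG_{D,D+n}(0)\ge1-\sum_{j>D}\P(\xi>j^2).\qedhere
\]
\end{proof}

The next lemma removes the truncation. It uses \eqref{M} for every
$\lambda$.

\begin{lem}\label{lem:untrunc}
For $k\ge1$ and $T>0$, there is $C$ such that, for $D>j_0$, $n\ge j_0$ and
$1\le a\le Tn^2$,
\[
a\,s_n^a\,\P_k(Z_n=a,\,E_D\setminus E_{D-1})\le C\e^{-D}.
\]
\end{lem}

\begin{proof}
On $E_D\setminus E_{D-1}$, there are $j\in(D,D+n]$ and a vertex at height
$j-D-1$ whose number of children lies in $((j-1)^2,j^2]$. Let $U_j$ be the
number of such vertices. Then
\[
\E_k[U_jz^{Z_n};E_D]=\Phi_j(G_{j,D+n}(z)),\quad\text{where}\quad
\Phi_j=(g_j-g_{j-1})\cdot\big((G_{D,j-1}^k)'\circ g_j\big).
\]
We have $s_j^{j^2}\le\e^{2j/B}$. So \eqref{eq:Gamma} and \eqref{M} give,
for every $\lambda>0$,
\[
\Phi_j'(s_j)\le Cj^4\e^{2j/B}\,\P\big(\xi>(j-1)^2\big)
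\le C_\lambda\e^{-\lambda j},
\]
with constants independent of $D$. Apply \eqref{eq:coef} and sum over $j$:
\[
a\,s_{D+n}^a\,\P_k(Z_n=a,E_D\setminus E_{D-1})\le C_\lambda\e^{-\lambda D}.
\]
By \eqref{eq:orbit}, $(s_n/s_{D+n})^a\le\e^{C_1TD}$, where $C_1$ does not
depend on $\lambda$. Take $\lambda=C_1T+1$.
\end{proof}

\begin{prop}\label{prop:w}
There are positive continuous functions $w_k$ on $(0,\infty)$, $k\ge1$,
such that
\[
\P_k(Z_n=a)\sim L\,n^{-2}s_n^{-a}\,w_k(\theta)
\]
when $n\to\infty$, $a\in L\N$ and $a/n^2\to\theta>0$. With $w=w_1$, we have
almost everywhere
\begin{equation}\label{eq:volterra}
w_k=\sum_{i=1}^k\binom kiw^{*i}\qquad\text{and}\qquad
(\e^{\theta/B}-1)\,w(\theta)=
\sum_{i\ge2}\E\Big[\binom\xi i\Big]w^{*i}(\theta).
\end{equation}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:trunc} and \ref{lem:untrunc}, $w_{D,k}$ increases
locally uniformly to a continuous function $w_k$, and
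$L^{-1}n^2s_n^a\P_k(Z_n=a)\to w_k(\theta)$. Monotone convergence and
$\alpha_D\to1$ give the first identity in \eqref{eq:volterra}. Next,
\[
\P(Z_n=a,E_{D,n})=\sum_{k=1}^{(D+1)^2}p(k)\,\P_k(Z_{n-1}=a,E_{D+1,n-1}).
\]
Since $(s_{n-1}/s_n)^a\to\e^{\theta/B}$, letting $n\to\infty$ and then
$D\to\infty$ gives $\e^{\theta/B}w(\theta)=\sum_{k\ge1}p(k)w_k(\theta)$. As
$\mu=1$, this is the second identity.

It remains to prove positivity. Since $w_k\ge w$, it is enough to consider
the open set $U=\{w>0\}$, which is not empty. Let $\theta_0=\inf U$. The
convolutions $w^{*i}$, $i\ge2$, vanish on $(0,2\theta_0)$, and so does $w$
by \eqref{eq:volterra}. Hence $\theta_0=0$. If $\theta_1,\theta_2\in U$,
then $w*w$ is bounded away from $0$ near $\theta_1+\theta_2$, so
$\theta_1+\theta_2\in U$ by \eqref{eq:volterra} and continuity. Given
$\theta>0$, pick an open interval $V\subset U\cap(0,\theta)$, and $y\in U$
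smaller than the length of $V$. Then $\theta\in V+y\N\subset U$.
\end{proof}

\subsection{Convergence, and necessity of the moment condition}

\begin{proof}[Proof of Theorem \ref{th:crit}{\rm(ii)}]
By Proposition \ref{prop:w} and \eqref{eq:orbit}, the ratio in
\eqref{eq:ph} tends to $\e^{-h\theta/B}w_k(\theta)/w_1(\theta)$. By Lemma
\ref{lem:untrunc} and $w_1(\theta)>0$, we have
$\limsup_n\P(E_D^c\mid Z_n=a_n)\le C\e^{-D}$. On $E_D$, the tree
$r_h(\tau)$ takes finitely many values. So $r_h(\tau_n)$ converges in total
variation, and the right side of \eqref{eq:theta} is a probability on
$\Tf^{(h)}$. These probabilities are consistent in $h$. They define
$\tau^\theta$, and \eqref{eq:crit-cv} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}{\rm(iii)}]
As $p(0)>0$, every $a\ge1$ in the support of $p$ satisfies $\P(Z_n=a)>0$
for all $n\ge1$. Fix $k\ge1$ in the support. We use \eqref{eq:theta} and
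\eqref{eq:ph} with $h=1$ and $h=2$. For $a$ in the support, this gives
\[
\frac{\P_k(Z_m=a)}{\P_k(Z_{m+1}=a)}\longrightarrow\e^{-\theta/B}
\quad\text{when }m\to\infty\text{ and }a/m^2\to\theta\in(0,\infty).
\]
Since this holds along all such sequences, it holds uniformly for $a/m^2$
in a compact subset of $(0,\infty)$. Fix $\theta$, let $a\to\infty$ in the
support, and put $n=\lfloor\sqrt{a/\theta}\rfloor$. Multiplying the ratios
for $n\le m<2n$ gives $\P_k(Z_n=a)\le\e^{-n\theta/(5B)}$ for large $a$. On
the other hand, $\P_k(Z_n=a)\ge\e^{-o(n)}p(a)$ by \eqref{eq:one} and
\eqref{eq:wait}. Hence
\[
\limsup_{a\to\infty}a^{-1/2}\log p(a)\le-\sqrt\theta/(5B).
\]
As $\theta$ is arbitrary, \eqref{M} follows.
\end{proof}

\begin{rem}\label{rem:diag}
Assume that $\mu=1$ and \eqref{M} holds, or that $\mu>1$ and $R>1$. Fix a
metric for convergence in distribution. Given positive numbers $\theta_j$,
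we can choose $n_j\uparrow\infty$ and $a_{n_j}\sim\theta_jc_{n_j}$ such
that the laws of $\tau_{n_j}$ and $\tau^{\theta_j}$ are at distance at most
$1/j$. So if $\tau_n\cvd\tau^\infty$ whenever $a_n/c_n\to\infty$, then
$\tau^\theta\cvd\tau^\infty$ as $\theta\to\infty$. In the same way, Theorem
\ref{th:crit} shows that the critical family
$(\tau^\theta,\theta\in[0,\infty))$ is continuous in distribution.
\end{rem}

\section{The condensation regime}\label{sec:cond}

In this section $\mu\ge1$ and $R>1$. By Remark \ref{rem:diag}, the
convergences in Theorem \ref{th:high} need only be proved for $\tau_n$. We
write $a$ for $a_n$.

\subsection{A finite radius of convergence}

Let $R<\infty$. For $s\in I$, let $T^s$ be the tree whose root carries
infinitely many independent subtrees with law $\P^s$. Then $T^R$ has the
law of $\tau^\infty$.

Let $n\ge2$, $m=n-1$ and $a\equiv d_0^n\pmod L$, and put $x=a/\mu_m(R)$. By
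Lemma \ref{lem:moments}, $x\asymp a/c_n$. By \eqref{eq:density}, the law of
$Z_1$ given $\{Z_n=a\}$ is proportional to
\[
W(N):=c_m\gamma_n^a\,\P(Z_1=N,Z_n=a)=\pi(N)\,c_m\,\P_N^R(Z_m=a).
\]

\begin{lem}\label{lem:root}
There are constants $\delta_0\in(0,1)$ and $c_*,C_*>0$ such that the
following holds as $x\to\infty$, uniformly in $n$ and $N$.
\begin{itemize}
\item[(i)] We have $W(N)\le C\sqrt N\,\pi(N)$. For each fixed
$\delta\in(0,\delta_0]$,
\[
\sum_{|N-x|\ge\delta x}W(N)\le\exp\big(-c_*\delta^2x+o(x)\big).
\]
\item[(ii)] Let $|N-x|\le\delta_0x$ and $p(N)>0$. The equation
$N\mu_m(s)=a$ has a solution $s(N)$ in a fixed compact subset of $I$, and
$|\log(s(N)/R)|\asymp|N-x|/x$. Moreover
\[
W(N)\ge\pi(N)\exp\big(-C_*(N-x)^2/x+o(x)\big).
\]
\item[(iii)] Let $N$ be as in {\rm(ii)} and fix $k$. Given
$\{Z_1=N,Z_n=a\}$, consider the first $k$ subtrees of the root, cut at
height $m$. The total variation distance between their law and the
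corresponding law under $\P_k^{s(N)}$ tends to $0$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $y_0>0$ such that $K=[R\e^{-y_0},R\e^{y_0}]\subset I$, and let
$s=R\e^y\in K$. By \eqref{eq:deriv} and Lemma \ref{lem:moments}, the
function $y\mapsto a\log(s_m/\gamma_n)$ vanishes at $0$, has derivative $x$
at $0$, and has second derivative $O(x)$. So \eqref{eq:density} gives
\begin{equation}\label{eq:retilt}
\P_N^R(Z_m=a)=\exp\big((N-x)y+O(xy^2)\big)\,\P_N^s(Z_m=a).
\end{equation}

(i) For $x\ge1$, \eqref{eq:upper} gives $c_m\P_N^s(Z_m=a)\le C\sqrt N$.
With $s=R$ this is the first bound. If $|N-x|\ge\delta x$, take
$y=-c'\delta\,{\rm sign}(N-x)$ in \eqref{eq:retilt}, where $c'$ is a small
constant. We get $W(N)\le C\sqrt N\pi(N)\e^{-c_*\delta|N-x|}$ with
$c_*=c'/2$. By \eqref{eq:CH},
$\sqrt N\pi(N)\le C_\eta\e^{\eta x+\eta|N-x|}$ for every $\eta>0$. Summing
over $N$ gives the second bound.

(ii) The equation reads $\log\mu_m(s)-\log\mu_m(R)=\log(x/N)$, and
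$d\log\mu_m(s)/dy\asymp1$ on $K$. For $\delta_0$ small, this gives the
assertions on $s(N)$. The pair $(N,a)$ is $m$-compatible because $p(N)>0$.
So \eqref{eq:llt} gives $c_m\P_N^{s(N)}(Z_m=a)\ge c/\sqrt N$, and we
conclude with \eqref{eq:retilt}.

(iii) Let $s=s(N)$. At a forest with $j$ vertices at height $m$, the
density of the conditional law with respect to $\P_k^s$ is
\[
\P_{N-k}^s(Z_m=a-j)\big/\P_N^s(Z_m=a).
\]
The pair $(N-k,a-j)$ is $m$-compatible whenever $(k,j)$ is. By
\eqref{eq:llt}, for every $T$ the density tends to $1$ uniformly in
$j\le Tc_m$. Since $\P_k^s(Z_m>Tc_m)\le Ck/T$, the result follows.
\end{proof}

By (ii), (iii) and the continuity in $s$ of the law of $T^s$, we have, as
$n$ and $x$ tend to infinity:
\begin{equation}\label{eq:suff}
\text{if $k_\emptyset(\tau_n)/x\to1$ in probability, then
$\tau_n\cvd\tau^\infty$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:high}{\rm(i)}]
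Assume \eqref{T} and $a_n/c_n\to\infty$. Fix $\delta\in(0,\delta_0]$, and
choose $\eps\in(0,\delta_0)$ with $2\eps+C_*\eps^2<c_*\delta^2$. For large
$n$, Lemma \ref{lem:good} provides an $\eps$-good integer
$N\in(x,(1+\eps)x]$. By Lemma \ref{lem:root}(ii),
\[
W(N)\ge\exp\big(-(2\eps+C_*\eps^2)x+o(x)\big).
\]
Comparing with Lemma \ref{lem:root}(i), we get
$\P(|k_\emptyset(\tau_n)-x|\ge\delta x)\to0$. So \eqref{eq:suff} applies.
\smallskip

Assume now that \eqref{T} fails. We exhibit two different behaviours.

First, let $k\to\infty$ along a sequence such that $\pi(k)^{1/k}\to1$, and
let $x\sim k$. Then $W(k)\ge\e^{-o(x)}$, and the argument above gives
$\tau_n\cvd\tau^\infty$.

Second, by Lemma \ref{lem:good}, for some $\eps>0$ there are arbitrarily
large $y$ such that $(y,(1+\eps)y]$ contains no $\eps$-good integer. This
remains true for smaller $\eps$, so we may assume that $\eps\le\delta_0$
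and $2\eps\le c_*\delta_0^2$. Taking the largest $\eps$-good integer not
exceeding $y$, we find infinitely many $\eps$-good integers $k$ such that
$(k,(1+\eps)k]$ contains none. Fix $\eta\in(0,\eps/2)$ with
$C_*\eta<\eps/2$. Let $k\to\infty$ along these integers, and let
$x\sim(1+\eta)k$. Lemma \ref{lem:root} gives
\begin{align*}
W(k)&\ge\exp\big(-(\eps+C_*\eta^2)k+o(k)\big),\\
\sum_{|N-x|\le\eta k/3}W(N)&\le\exp\big(-\eps(1+\eta/2)k+o(k)\big),\\
\sum_{|N-x|\ge\delta_0x}W(N)&\le\exp\big(-2\eps k+o(k)\big).
\end{align*}
For the second line, note that these $N$ lie in $[(1+\eta/2)k,(1+\eps)k]$
when $k$ is large, and so are not $\eps$-good. Both sums are $o(W(k))$.
Hence, with probability tending to one, the root degree $N$ satisfies
$\eta k/3<|N-x|<\delta_0x$, and $s(N)$ stays away from $R$. By Lemma
\ref{lem:root}(iii), every limit point of the law of $\tau_n$ is a mixture
of the laws of $T^s$ with $s\ne R$. In $T^s$, the average degree of the
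first $j$ children of the root tends a.s. to $\mu_1(s)$, which is strictly
increasing in $s$. So $\tau^\infty$ is not a limit point.

In both cases we only used $a\equiv d_0^n\pmod L$ and the asymptotics of
$x$, and the bound on $W(k)$ shows that $\P(Z_n=a)>0$. Using the first case
for even $n$ and the second for odd $n$, we obtain a sequence with
$a_n/c_n\to\infty$ for which $\tau_n$ has no limit. Finally, let
$\beta=\lim\mu_{n-1}(R)/c_n$. Apply Remark \ref{rem:diag} along
$\theta=\beta k$ in the first case and along $\theta=\beta(1+\eta)k$ in the
second. It shows that $\tau^\theta$ has no limit either.
\end{proof}

\subsection{Entire generating functions}

Here $R=\infty$, $I=(1,\infty)$ and $a/c_n\to\infty$. As $s\to\infty$, the
mean $\mu_m(s)$ increases to $\fb^m$. The two propositions below prove
Theorem \ref{th:high}(ii).

\begin{prop}
If $\fb<\infty$, then $\tau_n\cvd\tau^\infty$.
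\end{prop}

\begin{proof}
Fix $u\in\tau^\infty$, and let $F=\{k_u(\tau)<\fb\}$ and
$\delta=\fb^{-|u|-1}$. We must show that $\P(F\mid Z_n=a)\to0$. On $F$ we
have $Z_h\le(1-\delta)\fb^h$ for all $h>|u|$. So we may assume that
$a\le(1-\delta)\fb^n$.

Choose $S>1$ with $S^\delta p(\fb)\ge2$. There is $S'>S$ such that
\begin{equation}\label{eq:Sprime}
\mu_1(S')\ge(1-\delta)\fb\quad\text{and}\quad
\mu_m(S')\ge\fb\,\mu_{m-1}(S)\ \text{ for all }m\ge2.
\end{equation}
Indeed, by \eqref{eq:deriv}, for fixed $j$ and $m\to\infty$,
\[
\mu_m(f_j(S))\ge\mu_1(S)^j\mu_{m-j}(S)
\sim\mu_1(S)^j\mu^{1-j}\,\mu_{m-1}(S).
\]
As $\mu_1(S)>\mu$, the choice $S'=f_j(S)$ with $j$ large works for all
large $m$. Increasing $S'$ takes care of the finitely many other
conditions.

Let $m\ge1$ be the smallest integer such that $\fb^{n-m}\mu_m(S)\le a$, and
put $h=n-m$ and $N=\fb^h$. Since $a/c_n\to\infty$, this integer exists for
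large $n$, and $h\to\infty$. By minimality and \eqref{eq:Sprime}, we have
$N\mu_m(s)=a$ for some $s\in[S,S']$. For $N'\le(1-\delta)N$,
\eqref{eq:compare} gives $\P_{N'}(Z_m=a)\le CS^{-\delta N}\P_N(Z_m=a)$. As
$\P(Z_h=N)\ge p(\fb)^N$, we obtain
\[
\P(F\mid Z_n=a)\le C\big(S^\delta p(\fb)\big)^{-N}\le C2^{-N}.\qedhere
\]
\end{proof}

Suppose now that $\fb=\infty$ and $p(k+L)=o(p(k))$. We first show that the
conditioned population does not make large jumps.

\begin{lem}\label{lem:onestep}
For every $S>1$, there is $\rho(S)\ge1$ such that, for $M\in\N$,
$N\ge\rho(S)M$ and $j\in L\N$,
\[
\P_M(Z_1=N+j)\le S^{-j}\,\P_M(Z_1=N).
\]
\end{lem}

\begin{proof}
The case $M=0$ is trivial. Let $\eta=S^{-L}/4$, and choose $k_0\ge2L$ such
that $p(k)\le\eta p(k-L)$ for $k\ge k_0$. If $M$ integers add up to
$N\ge2k_0M$, then those which are at least $k_0$ add up to at least $N/2$.
Hence
\begin{align*}
\frac N2\,\P_M(Z_1=N)&\le M\sum_{k\ge k_0}kp(k)\,\P_{M-1}(Z_1=N-k)\\
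&\le2\eta M\sum_{k\ge L}(k-L)p(k-L)\,\P_{M-1}(Z_1=N-k)\\
&=2\eta(N-L)\,\P_M(Z_1=N-L).
\end{align*}
So $\P_M(Z_1=N)\le S^{-L}\P_M(Z_1=N-L)$. Iterating gives the result with
$\rho(S)=2k_0$.
\end{proof}

For $0\le h<n$, let $A_h=a/c_{n-h}$. This sequence is non-decreasing, with
$A_0\to\infty$ and $A_{n-1}\le a$. For $\eps>0$, define the stopping time
\[
\sigma(\eps)=\min\{h<n:\ Z_h\ge\eps A_h\},
\]
with $\sigma(\eps)=n$ if there is no such $h$. Let
$\eps_0=\frac12\inf_mc_m/\mu_m(2)$, which is positive. For $s\ge f(2)$ we
have $\mu_m(s)\ge\mu_1(s)\mu_{m-1}(2)$, so $\inf_m\mu_m(s)/c_m\to\infty$ as
$s\to\infty$. Hence, for every $\eps>0$, there is a compact set
$K_\eps\subset[2,\infty)$ such that, for all $h<n$,
\begin{equation}\label{eq:saddle}
\eps A_h\le N\le\eps_0A_h,\quad a/2\le a'\le a
\quad\Longrightarrow\quad
N\mu_{n-h}(s)=a'\ \text{ for some }s\in K_\eps.
\end{equation}

\begin{lem}\label{lem:nojump}
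Let $\eps\in(0,\eps_0]$. For all small enough $\eps'\in(0,\eps)$,
\[
\P\big(\sigma(\eps')=\sigma(\eps)<n\bigm|Z_n=a\big)\longrightarrow0.
\]
Consequently, $\sigma(\eps)\to\infty$ in probability given $\{Z_n=a\}$.
\end{lem}

\begin{proof}
Let $S=2\max K_{\eps/3}$ and $\eps'\le\eps/(3\rho(S))$. For large $n$ we
have $\sigma(\eps')\ge1$, and for each $1\le h<n$ we can pick an integer
$N_h\equiv d_0^h\pmod L$ in $[\eps A_h/3,\eps A_h/2]$. Let $N\ge\eps A_h$
with $N\equiv d_0^h\pmod L$, and let $M\le\eps'A_h$. By \eqref{eq:saddle},
\eqref{eq:compare} and Lemma \ref{lem:onestep},
\begin{align*}
\P_N(Z_{n-h}=a)&\le C\sqrt N\,(S/2)^{N-N_h}\,\P_{N_h}(Z_{n-h}=a),\\
\P_M(Z_1=N)&\le S^{-(N-N_h)}\,\P_M(Z_1=N_h).
\end{align*}
Note that $N-N_h\ge N/2$, and that $Z_{h-1}\le\eps'A_h$ on
$\{\sigma(\eps')\ge h\}$. We multiply the two bounds, sum over $N$ and use
the Markov property:
\[
\P\big(\sigma(\eps')=\sigma(\eps)=h,\ Z_n=a\big)\le
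\delta_n\,\P\big(\sigma(\eps')\ge h,\ Z_h=N_h,\ Z_n=a\big),
\]
where $\delta_n=C\sum_{N\ge\eps A_0}\sqrt N\,2^{-N/2}$ tends to $0$. As
$N_h\ge\eps'A_h$, the event on the right is contained in
$\{\sigma(\eps')=h,Z_n=a\}$. Summing over $h$ proves the first assertion.

Applying it $\ell$ times, we find $\eps>\eps_1>\dots>\eps_\ell>0$ such
that, with conditional probability tending to one, either $\sigma(\eps)=n$
or $\sigma(\eps)>\sigma(\eps_1)>\dots>\sigma(\eps_\ell)$. In both cases
$\sigma(\eps)\ge\ell$ for large $n$.
\end{proof}

\begin{prop}
If $\fb=\infty$ and $p(k+L)=o(p(k))$, then $\tau_n\cvd\tau^\infty$.
\end{prop}

\begin{proof}
By induction on the height, it is enough to show that
$\P(k_u=d\mid Z_n=a)\to0$ for every $u\in\cu$ and every $d$ in the support,
where $k_u=k_u(\tau)$. Choose $d'>d$ in the support, and let $h_0=|u|+1$.
Let $Y$ be independent of $\tau$, with the law of $Z_{n-h_0}$ under
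$\P_{d'-d}$. Then $Y\in L\N$. Grafting $d'-d$ new subtrees on $u$ shows
that
\begin{equation}\label{eq:graft}
\P(Z_n=a)\ge\P(k_u=d',Z_n=a)=\frac{p(d')}{p(d)}\,\P(k_u=d,\ Z_n=a-Y).
\end{equation}

Take $\eps'\le1/(2\rho(2))$ as in Lemma \ref{lem:nojump} with
$\eps=\eps_0$, and put $\sigma=\sigma(\eps')$. For a fixed $h_1\ge h_0$,
let
\[
F=\{\sigma=n\}\cup\{h_1<\sigma<n,\ Z_\sigma<\eps_0A_\sigma\}.
\]
By Lemma \ref{lem:nojump}, $\P(F\mid Z_n=a)\to1$. Define $\beta_m\in(1,2]$
by $f_m(\beta_m)=2$. We claim that, for large $n$ and all $j\in L\N$ with
$j\le a/2$,
\begin{equation}\label{eq:gain}
\P(k_u=d,\,F,\,Z_n=a-j)\ge c\,\beta_{n-h_1}^j\,\P(k_u=d,\,F,\,Z_n=a),
\end{equation}
where $c$ does not depend on $h_1$.

On the part of $F$ where $\sigma=h<n$, we condition on $r_h(\tau)$, and put
$N=Z_h$ and $m=n-h$. By \eqref{eq:saddle}, $N\mu_m(s)=a-j$ for some
$s\in K_{\eps'}$. So \eqref{eq:compare} gives
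$\P_N(Z_m=a)\le Cs_m^{-j}\P_N(Z_m=a-j)$, and
$s_m\ge\beta_m\ge\beta_{n-h_1}$. On $\{\sigma=n\}$ we have
$\rho(2)Z_{n-1}\le a/2$. We condition on $r_{n-1}(\tau)$ and use Lemma
\ref{lem:onestep} with $S=2$. This proves \eqref{eq:gain}.

Let $s=f_{h_1-h_0}(2)$, so that $s_{n-h_0}=\beta_{n-h_1}$. By
\eqref{eq:density} and Markov's inequality,
\[
\E\big[\beta_{n-h_1}^Y;\,Y\le a/2\big]
=s^{d'-d}\,\P_{d'-d}^s(Z_{n-h_0}\le a/2)\longrightarrow s^{d'-d}.
\]
Inserting \eqref{eq:gain} into \eqref{eq:graft}, we conclude that
\[
\limsup_n\P(k_u=d\mid Z_n=a)\le\frac{p(d)}{c\,p(d')\,f_{h_1-h_0}(2)}.
\]
The right side tends to $0$ as $h_1\to\infty$.
\end{proof}

\subsection{A very fat tree with the Kesten tree as its limit}

Let $b_j=2^{j!}$ for $j\ge1$. Let $p$ be supported by
$\{0\}\cup\{b_j,j\ge1\}$, with $p(b_j)=\alpha/(b_j)!$. Then $R=\infty$, and
$\alpha$ can be chosen to give any mean in $[1,2]$, with $p(0)>0$. The next
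result thus proves Theorem \ref{th:high}(iii). Its proof also applies to
$p(b_j)=\alpha R^{-b_j}$ with $1<R<\infty$, for which $f(R)=\infty$.

\begin{prop}
For this law, there is a sequence with $a_n/c_n\to\infty$ such that
$\tau_n\cvd\tau^0$.
\end{prop}

\begin{proof}
Fix $n\ge2$, and let $a=b_j$ with $j>n$. As $a>b_{j-1}^n$, on $\{Z_n=a\}$
some vertex at a height $h<n$ has at least $a$ children. For a given
$h\le n-2$, the probability that $Z_n=a$ and that there is such a vertex at
height $h$ is at most
\[
\mu^h\,\P(\xi\ge a)\,\sup_{N\ge a}\P_N(Z_{n-h-1}=a).
\]
This is $o(p(a))$ as $j\to\infty$. Indeed $\P(\xi\ge a)\le Cp(a)$, and the
largest atom of a sum of $N$ independent copies of a non-constant variable
tends to $0$ as $N\to\infty$, see \cite{P}.

The rest of $\{Z_n=a\}$ is contained in the event $F$ that one vertex at
height $n-1$ has $a$ children and the others at that height have none. We
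have $F\subset\{Z_n=a\}$ and $\P(F)=p(a)f_{n-1}'(p(0))$. So
$\P(F\mid Z_n=a)\to1$ as $j\to\infty$. We choose $a_n=b_j\ge nc_n$, with
$j$ so large that this probability is at least $1-1/n$.

For $h<n$, $\bt\in\Tf^{(h)}$ and $k=z_h(\bt)$, we have
\[
\P(r_h(\tau)=\bt\mid F)
=\frac{(f_{n-h-1}^k)'(p(0))}{f_{n-1}'(p(0))}\,\P(r_h(\tau)=\bt)
=\frac{kq_{n-h}^{k-1}}{f_h'(q_{n-h})}\,\P(r_h(\tau)=\bt).
\]
As $n\to\infty$, this tends to the right side of \eqref{eq:kesten}. We
conclude with \eqref{eq:crit-cv}.
\end{proof}

\end{document}
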